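\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\uc}{uc}
\swapnumbers
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{sit}[defn]{}
\newtheorem{remarks}[defn]{Remarks}
\theoremstyle{plain}
\newtheorem{theorem}[defn]{Theorem}
\newtheorem{theorema}[defn]{Theorem A}
\newtheorem{theoremb}[defn]{Theorem B}
\newtheorem{lemma}[defn]{Lemma}
\newtheorem{proposition}[defn]{Proposition}

\begin{document}
\title{Universal Ulrich Matrices and the Price of Symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In characteristic $p$ we write down one linear matrix that presents an Ulrich bundle of rank $p^{n-2}$ on every hypersurface of degree $p$ in $\PP^{n-1}$. It is covariant under $\GL_n$ and has the least possible size for such a matrix. In characteristic zero, a covariant matrix that serves all forms of degree $d\geqslant3$ must have size at least $d^{cn^2}$.
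\end{abstract}
\maketitle

{\footnotesize\tableofcontents}

\section{Determinantal Formulas for All Forms and Statement of the Results}

\begin{sit}
Fix a field $K$, integers $n,d\geqslant2$, and a nonzero form $f\in S=K[x_1,\dots,x_n]$ of degree $d$. An $N\times N$ matrix $A$ of linear forms is an \emph{Ulrich matrix} for $f$ if $AB=BA=f\id$ for some matrix $B$ over $S$. When $X=V(f)\subset\PP^{n-1}$ is smooth and $n\geqslant 3$, the cokernel of $A$ defines an \emph{Ulrich bundle} of rank $N/d$ on $X$. The least such rank is the \emph{Ulrich complexity} $\uc(X)$ of Bl\"aser--Eisenbud--Schreyer \cite{BES}.

Buchweitz and Pavlov \cite{BP} put the Ulrich matrices of rank one and two on a Hesse cubic into normal form by means of the Heisenberg group, and Pavlov \cite{Pa} treated higher rank. Manivel \cite{Ma} obtained further Ulrich matrices from invariant theory. Here we ask how small an Ulrich matrix can be if it is to be given by a single formula for all hypersurfaces and to respect all changes of coordinates.
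\end{sit}

Without any demand for symmetry, existence is classical.

\begin{theorem}[\cite{BHS,HUB}]
Every nonzero form admits an Ulrich matrix.\qed
\end{theorem}

The proof writes $f$ as a sum of $s$ products of linear forms and produces a matrix of size about $d^{s}$. For a general form of fixed degree, $s$ has order $n^{d-1}$, so that already for cubics the size is exponential in $n^2$. In the other direction, Buchweitz--Greuel--Schreyer \cite{BGS} predict a lower bound that is exponential in $n$. For fixed degree in characteristic zero, Dhillon--Ramanathan--Visscher \cite{DRV} proved an exponential lower bound on the rank of Ulrich bundles.

\begin{defn}\label{def}
Let $V=K^n$, with basis $e_i$ and dual basis $\varepsilon_i$. Every form of degree $d$ can be written as
\[
F(\varphi,x)=\varphi(x,\dots,x)
\]
for some $d$--linear form $\varphi\in(V^*)^{\otimes d}$. A \emph{pencil of size $N\geqslant1$} is a polynomial map $A(\varphi,x)\in\Hom(U,W)$, linear in $x\in V$, where $\dim U=\dim W=N$. We call it
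\begin{enumerate}[\rm(i)]
\item a \emph{universal Ulrich matrix} if $AB=BA=F\id$ for a polynomial matrix $B(\varphi,x)$;
\item \emph{nondegenerate} if $A(\varepsilon_i^{\otimes d},e_i)$ is invertible for each $i$;
\item \emph{$H$--covariant}, for $H=\GL_n$ or its diagonal torus, if $U,W$ are rational $H$--modules and $A(h\varphi,hx)=hA(\varphi,x)h^{-1}$ identically in $h,\varphi,x$.
\end{enumerate}
As $F(\varepsilon_i^{\otimes d},e_i)=1$, a universal Ulrich matrix is nondegenerate. Formulas that are polynomial in the coefficients of $f$ itself are a special case of this definition.
\end{defn}

Our first result answers the question when the degree equals the characteristic.

\begin{theorema}
Let $K$ have characteristic $p>0$ and let $d=p$. Set
\[
T=K[z_1,\dots,z_n]/(z_1^p,\dots,z_n^p),
\]
and let $T_j$ be spanned by the monomials of degree congruent to $j$ modulo $p$.
\begin{enumerate}[\rm(a)]
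\item The pencil
\[
A(\varphi,x)=\sum_{i=1}^n x_i\frac{\partial}{\partial z_i}-\varphi(x,z,\dots,z)\ :\ T_1\longrightarrow T_0
\]
is a $\GL_n$--covariant universal Ulrich matrix of size $p^{n-1}$. On every hypersurface of degree $p$ in $\PP^{n-1}$, smooth or not, its cokernel is locally free of rank $p^{n-2}$.
\item This size is optimal. In any degree $d$ and any characteristic, the size of a nondegenerate torus--covariant pencil is divisible by $d^{n-1}$.
\item For $n\geqslant3$, every smooth hypersurface $X\subset\PP^{n-1}$ of degree $p$ satisfies
\[
p^{\frac{n-2}{2(p-1)}-1}\leqslant\uc(X)\leqslant p^{n-2}.
\]
\end{enumerate}
\end{theorema}

\begin{remarks}
\begin{enumerate}[\rm(a)]
\item To apply the formula, choose any expression $f=\sum x_ig_i(x)$. The matrix is then $\sum_i x_i(\partial/\partial z_i-g_i(z))$ in the monomial bases.
\item For fixed $p$, part (c) says that $\log\uc(X)$ has the exact order $n$. This covers all smooth cubics in characteristic $3$, a characteristic excluded in \cite{BP}.
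\end{enumerate}
\end{remarks}

Our second result shows that there is no such formula in characteristic zero.

\begin{theoremb}
There is an absolute constant $c>0$ for which the following holds whenever $K$ has characteristic zero, $n\geqslant2$ and $d\geqslant3$.
\begin{enumerate}[\rm(a)]
\item Every nondegenerate $\GL_n$--covariant pencil has size at least $d^{cn^2}$. In particular, so does every $\GL_n$--covariant universal Ulrich matrix.
\item There is a nondegenerate $\GL_n$--covariant pencil of size at most $n\,d^{n(n-1)/2}$.
\end{enumerate}
\end{theoremb}

\begin{remarks}
\begin{enumerate}[\rm(a)]
\item The hypothesis $d\geqslant3$ is needed. For $d=2$, exterior multiplication by $x$ plus contraction with $\varphi(x,-)$ is a covariant universal Ulrich matrix $\Lambda^{\rm odd}V\to\Lambda^{\rm even}V$ of size $2^{n-1}$.
\item Lower bounds for determinantal formulas under a symmetry hypothesis were proved, for the permanent, by Landsberg and Ressayre \cite{LR}. The model for our argument is Schoenberg's theorem \cite{Sch} that a short multiply positive sequence has no zeros in a sector around the positive axis.
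\item These results stop short of determining the growth of the Ulrich complexity in characteristic zero, and they do not settle the conjecture of \cite{BGS}. The pencil in Theorem B(b) is not claimed to be an Ulrich matrix. We do not know whether $\GL_n$--covariant universal Ulrich matrices exist in characteristic zero for all $n$ and $d$.
\end{enumerate}
\end{remarks}

Theorem A is proved in section 2, and Theorem B in section 3.

\section{Proof of Theorem A}

\subsection*{Jacobson's Formula}
The construction rests on the formula for the $p$--curvature of a connection of rank one.

\begin{lemma}[Jacobson; see {\cite[Ch.~V, \S7]{Ja}}]\label{jac}
Let $\delta$ be a derivation of a commutative ring of characteristic $p$, and let $a$ be an element of that ring, acting by multiplication. Then
\[
(\delta+a)^p=\delta^p+a^p+\delta^{p-1}(a).
\]
\end{lemma}

\begin{proof}
Jacobson's general formula expresses $(\delta+a)^p-\delta^p-a^p$ as a Lie polynomial of degree $p$ in $\delta$ and $a$. Since multiplication operators form an abelian Lie algebra normalized by $\delta$, the words that contain $a$ more than once vanish. The part linear in $a$ is $(\operatorname{ad}\delta)^{p-1}(a)=\delta^{p-1}(a)$.
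\end{proof}

\begin{sit}
We work in $T\otimes K[\varphi,x]$ and put
\[
\delta=\sum_i x_i\,\partial/\partial z_i,\qquad a=-\varphi(x,z,\dots,z),\qquad D=\delta+a.
\]
The partial derivatives are well defined on $T$, commute, and have vanishing $p$th powers. Hence $\delta^p=0$. As $a$ lies in the ideal $(z_1,\dots,z_n)$, also $a^p=0$. Finally, $a$ is homogeneous of degree $p-1$ in $z$, so that Wilson's theorem gives
\[
\delta^{p-1}(a)=-(p-1)!\,\varphi(x,\dots,x)=F.
\]
Lemma \ref{jac} therefore yields $D^p=F\id$.

Now $\delta$ lowers the degree in $z$ by one and $a$ raises it by $p-1$, so $D$ maps $T_j$ to $T_{j-1}$. Each $T_j$ has dimension $p^{n-1}$, because $j$ and the first $n-1$ exponents of a monomial determine the last. Thus
\[
A=D:T_1\to T_0,\qquad B=D^{p-1}:T_0\to T_1
\]
satisfy $AB=BA=F\id$.
\end{sit}

\begin{sit}
Regard the $z_i$ as coordinates on $V$. The ideal $(z_1^p,\dots,z_n^p)$ is stable under $\GL_n$, which therefore acts on each $T_j$. Conjugation by $h$ carries differentiation along $x$ to differentiation along $hx$. It carries multiplication by $\varphi(x,z,\dots,z)$ to multiplication by $(h\varphi)(hx,z,\dots,z)$. So $A$ is covariant.

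The polynomial $F$ is linear in $\varphi$ with coefficients that have no common factor, hence it is irreducible. As $\det A$ divides a power of $F$, comparison of degrees shows that it is a nonzero scalar multiple of $F^{p^{n-2}}$. Thus $\coker A$ is a maximal Cohen--Macaulay module of rank $p^{n-2}$ on $\{F=0\}$. This hypersurface is smooth where $x\neq0$, so the module is locally free there. Specializing $\varphi$ proves part (a).
\end{sit}

\subsection*{The Characters of a Covariant Pencil}
We write $\chi_U\in\ZZ[s_1^{\pm1},\dots,s_n^{\pm1}]$ for the character of a torus module $U$. Let $U^{(b)}$ denote the sum of its weight spaces of total degree congruent to $b$ modulo $d$.

\begin{lemma}\label{char}
Let $A$ be a nondegenerate torus--covariant pencil from $U$ to $W$, in any degree $d$ and any characteristic. Then $\chi_{U^{(b)}}-\chi_{W^{(b+1)}}$ vanishes at $s_i=1$, for each $b$ and each $i$.
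\end{lemma}

\begin{proof}
A scalar $t$ acts by $(\varphi,x)\mapsto(t^{-d}\varphi,tx)$. The part of $A$ of degree $k$ in $\varphi$ thus raises total degree by $1-kd$, and $A$ maps $U^{(b)}$ to $W^{(b+1)}$. The point $(\varepsilon_i^{\otimes d},e_i)$ is fixed by the subtorus $s_i=1$. At this point $A$ is invertible, so it gives isomorphisms $U^{(b)}\cong W^{(b+1)}$ of modules over that subtorus.
\end{proof}

\begin{sit}
Fix $b$. For $\alpha\in(\ZZ/d\ZZ)^n$, let $u(\alpha)$ and $w(\alpha)$ count, with multiplicity, the weights of $U^{(b)}$ and $W^{(b+1)}$ congruent to $\alpha$. The total degree and $n-1$ of the coordinates of $\alpha$ determine the remaining one. Hence Lemma \ref{char} gives
\[
u(\alpha)=w(\alpha+e_i)\qquad\text{for all $i$, whenever }\textstyle\sum_j\alpha_j=b.
\]
It follows that $u(\alpha)=u(\alpha+e_i-e_j)$, so $u$ is constant on the $d^{n-1}$ classes of total degree $b$. Thus $d^{n-1}$ divides each $\dim U^{(b)}$, which proves part (b).
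\end{sit}

\subsection*{End of the Proof of Theorem A}
The upper bound in (c) follows from (a). The lower bound is an integrality statement of the kind proved in \cite{DRV} for characteristic zero. The following argument works over any field.

\begin{sit}
Let $M$ be the cokernel of an Ulrich matrix of size $N$, generated in degree zero, and let $R=S/(f)$. Its Hilbert series is $H_M=N/(1-t)^{n-1}$. The periodic resolution of $M$, see \cite{Ei}, computes $\Ext_R(M,M)$ from the complex
\[
M^N\longrightarrow M^N(1)\longrightarrow M^N(p)\longrightarrow M^N(p+1)\longrightarrow\cdots.
\]
If $I$ is the image of the first map, then $I(p)$ is the image of the third. Writing $E^i=\Ext^i_R(M,M)$, we obtain
\[
N(t^{-p}-t^{-1})H_M=H_{E^2}-H_{E^1}+(t^{-p}-1)H_I.
\]
Since $X$ is smooth, $E^1$ and $E^2$ have finite length. Evaluate at a primitive $p$th root of unity $\zeta\in\CC$, where $H_I$ has no pole. This shows that $(1-\zeta)^{n-2}$ divides $N^2$ in $\ZZ[\zeta]$. As $(p)=(1-\zeta)^{p-1}$, we get $N\geqslant p^{(n-2)/(2(p-1))}$. The rank is $N/p$, and Theorem A follows.\qed
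\end{sit}

\section{Proof of Theorem B}

In characteristic zero, Weyl's character formula turns Lemma \ref{char} into a statement about signs.

\subsection*{Signed Arrays}
For $y\in\ZZ^m$ put $|y|=\sum y_i$, and call $y$ \emph{decreasing} if $y_1>\dots>y_m$.

\begin{defn}
A \emph{signed array} in $m$ variables is a nonzero, finitely supported, alternating function $\gamma:\ZZ^m\to\ZZ$ with the following two properties.
\begin{enumerate}[\rm(i)]
\item The sum of $\gamma$ along each line parallel to a coordinate axis is zero.
\item There is a residue $b$ modulo $d$ such that, for decreasing $y$, the inequality $\gamma(y)>0$ implies $|y|\equiv b$, and $\gamma(y)<0$ implies $|y|\equiv b+1$.
\end{enumerate}
\end{defn}

\begin{sit}\label{weyl}
Let $A$ be a nondegenerate $\GL_n$--covariant pencil of size $N$, and choose $b$ with $U^{(b)}\neq0$. Both $U^{(b)}$ and $W^{(b+1)}$ are $\GL_n$--modules, as they are defined by the action of the centre. Expand
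\[
(\chi_{U^{(b)}}-\chi_{W^{(b+1)}})\prod_{i<j}(s_i-s_j)=\sum_{\ell\in\ZZ^n}\gamma(\ell)s^\ell.
\]
For decreasing $\ell$, consider the irreducible module with highest weight $(\ell_i-n+i)_i$. By Weyl's formula, $\gamma(\ell)$ is its multiplicity in $U^{(b)}$ minus its multiplicity in $W^{(b+1)}$. These two modules have no constituent in common, so $\gamma$ is nonzero and satisfies (ii) with residue $b+\binom n2$. Lemma \ref{char} gives (i). Thus $\gamma$ is a signed array, and Weyl's dimension formula shows that
\begin{equation}\label{dim}
N\geqslant\prod_{i<j}\frac{\ell_i-\ell_j}{j-i}
\qquad\text{for each decreasing $\ell$ with $\gamma(\ell)\neq0$.}
\end{equation}
Every factor is at least $1$. We shall find an $\ell$ for which a fixed proportion of the factors are larger.
\end{sit}

\subsection*{An Interpolation Estimate}
Put $\zeta=e^{2\pi i/d}$ and $\sigma=\sin(\pi/d)$, so that $|1-\zeta|=2\sigma$. The hypothesis $d\geqslant3$ enters through the inequality $\sigma\leqslant\sqrt3/2<1$.

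\begin{lemma}\label{interp}
Let $y_1,\dots,y_m$ be distinct integers, and let $P_y$ be the polynomial of degree less than $m$ that agrees with $g(t)=\zeta^{-t}$ at these points. Then
\[
|P_y(0)-1|\leqslant\frac{(2\sigma)^m}{m!}\prod_{i=1}^m|y_i|.
\]
\end{lemma}

\begin{proof}
We may assume that no $y_i$ is zero. Write $[Y]$ for the divided difference of $g$ on a finite set $Y$. Newton's formula gives
\[
1-P_y(0)=[\{0,y_1,\dots,y_m\}]\prod_i(-y_i).
\]
It suffices to prove that $|[Y]|\leqslant(2\sigma)^m/m!$ for each set $Y$ of $m+1$ integers.

For consecutive integers, $[Y]$ is an $m$th difference of $g$ divided by $m!$, and equality holds. Otherwise let $\alpha=\min Y$ and $\beta=\max Y$, and choose an integer $t\notin Y$ between them. With $Y'=Y\cup\{t\}$, the recursion for divided differences gives
\[
[Y]=\frac{t-\alpha}{\beta-\alpha}\,[Y'\setminus\{\beta\}]+\frac{\beta-t}{\beta-\alpha}\,[Y'\setminus\{\alpha\}].
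\]
This is a convex combination, and the bound follows by induction on $\beta-\alpha$.
\end{proof}

\begin{proposition}\label{wide}
There is an absolute constant $c_1>0$ with the following property. Suppose that $m\geqslant60$ is even, and that a signed array in $m$ variables is supported on $J^m$ for a set $J$ of $L$ consecutive integers. Then $L\geqslant d^{c_1}m$.
\end{proposition}

\begin{proof}
Write $m=2u$ and $r=\lfloor L/2\rfloor$. An alternating function is supported on points with distinct coordinates, so $r\geqslant u$. A simultaneous translation of all variables only changes the residue $b$. We may therefore assume $J\subset[-r,r]$.

Set $\psi_1(t)=1$, and $\psi_a(t)=\zeta^tt^{a-1}$ for $2\leqslant a\leqslant m$. Summing first over $y_1$ and using (i), we find
\[
0=\sum_{y\in\ZZ^m}\gamma(y)\prod_a\psi_a(y_a)
=\sum_{y\text{ decreasing}}\gamma(y)\det\big(\psi_a(y_j)\big).
\]
Take the factor $\zeta^{y_j}$ out of the $j$th column. The first row becomes $(P_y(y_j))_j$, and subtracting multiples of the other rows replaces each of its entries by $P_y(0)$. What is left is a Vandermonde determinant, so that
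\begin{equation}\label{zero}
\sum_{y\text{ decreasing}}\gamma(y)\,\zeta^{|y|}\,P_y(0)\prod_{i<j}(y_i-y_j)=0.
\end{equation}

By (ii), each nonzero number $\gamma(y)\zeta^{|y|}$ lies on the ray through $\zeta^b$ or on the ray through $-\zeta^{b+1}$. These rays enclose the angle $\pi-2\pi/d$. If $|P_y(0)-1|<\sigma$, then $P_y(0)$ is nonzero with argument less than $\pi/d$ in absolute value. Were this so for all $y$ in the support, the corresponding terms of \eqref{zero} would lie in an open half plane bounded by a line through the origin, and they could not add up to zero. Hence $|P_y(0)-1|\geqslant\sigma$ for some $y$ in the support.

The integers $|y_i|$ are at most $r$ and take each value at most twice. Their product is thus at most $(r!/(r-u)!)^2$. Lemma \ref{interp} and the inequality $\binom{2u}u\geqslant4^u/(2u+1)$ give
\[
\sigma\leqslant(2\sigma)^{2u}\binom ru^2\Big/\binom{2u}u\leqslant(2u+1)\,\sigma^{2u}\binom ru^2.
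\]
For $u\geqslant30$ one has $2u+1\leqslant(2/\sqrt3)^{u-1}\leqslant\sigma^{1-u}$, whence $\binom ru\geqslant\sigma^{-u/2}$.

Write $r=(1+\eta)u$. The entropy bound for binomial coefficients now yields
\[
\Psi(\eta):=(1+\eta)\log(1+\eta)-\eta\log\eta\geqslant\tfrac12\log(1/\sigma).
\]
As $\Psi$ is continuous with $\Psi(0)=0$, and $1/\sigma\geqslant2/\sqrt3$, the number $\eta$ is bounded below by a positive absolute constant. As $\Psi(\eta)\leqslant1+\log(1+\eta)$ and $1/\sigma\geqslant d/\pi$, we also have $1+\eta\geqslant e^{-1}\sqrt{d/\pi}$. Use the first bound for small $d$ and the second for large $d$. This gives $L/m\geqslant1+\eta\geqslant d^{c_1}$ with an absolute constant $c_1>0$.
\end{proof}

\subsection*{Freezing the Outer Coordinates}
Proposition \ref{wide} shows that the support as a whole is spread out. To apply \eqref{dim} we need a single point of the support that is spread out.

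\begin{lemma}\label{freeze}
Let $\gamma$ be a signed array in $n=k+m+k'$ variables, where $k,k'\geqslant1$ and $m\geqslant60$ is even. Then there is a decreasing $\ell$ with $\gamma(\ell)\neq0$ and
\[
\ell_k-\ell_{k+m+1}-1\geqslant d^{c_1}m.
\]
\end{lemma}

\begin{proof}
Among the decreasing points of the support, keep those for which $(\ell_1,\dots,\ell_k)$ is lexicographically largest. Among these, choose one for which $(\ell_n,\ell_{n-1},\dots,\ell_{k+m+1})$ is lexicographically smallest. Define
\[
\gamma'(y)=\gamma(\ell_1,\dots,\ell_k,\,y_1,\dots,y_m,\,\ell_{k+m+1},\dots,\ell_n).
\]
This function is nonzero, alternating, finitely supported, and satisfies (i).

Suppose $\gamma'(y)\neq0$. Then the $n$ arguments are distinct, and sorting them gives a decreasing point of the support of $\gamma$. If some $y_i$ exceeded $\ell_k$, this point would contradict the first choice. Thus its first $k$ coordinates are $\ell_1,\dots,\ell_k$. If some $y_i$ were smaller than $\ell_{k+m+1}$, it would then contradict the second choice.

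So all $y_i$ lie strictly between $\ell_{k+m+1}$ and $\ell_k$. In particular, a decreasing $y$ in the support gives a decreasing argument of $\gamma$, and $\gamma'$ inherits (ii). Now apply Proposition \ref{wide} to $\gamma'$.
\end{proof}

\subsection*{The Proof of Theorem B}

\begin{sit}
For part (a), suppose first that $n\geqslant180$. Take
\[
m=2\lfloor n/6\rfloor,\qquad k=\lfloor(n-m)/2\rfloor,\qquad k'=n-m-k.
\]
Then $m\geqslant60$, and each of $m,k,k'$ is at least $n/4$. Apply Lemma \ref{freeze} to the array of (\ref{weyl}). For $i\leqslant k$ and $j>k+m$, the resulting $\ell$ satisfies $\ell_i-\ell_j\geqslant j-i+(d^{c_1}-1)m$, and so
\[
\frac{\ell_i-\ell_j}{j-i}\geqslant1+\frac{d^{c_1}-1}4\geqslant d^{c_1/4}.
\]
There are at least $n^2/16$ such pairs, so \eqref{dim} gives $N\geqslant d^{c_1n^2/64}$.

For $2\leqslant n<180$, Theorem A(b) gives $N\geqslant d^{n-1}\geqslant d^{n^2/360}$. Part (a) thus holds with $c=\min(c_1/64,1/360)$.
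\end{sit}

For part (b) we use the following construction.

\begin{theorem}[Eisenbud--Fl{\o}ystad--Weyman \cite{EFW}]
In characteristic zero, let $a_1,\dots,a_n$ be positive integers, and let $\lambda$ be a partition with $\lambda_j-\lambda_{j+1}=a_{j+1}-1$ for $1\leqslant j<n$. Let $G_i$ be the Schur module of $V^*$ for the partition
\[
(\lambda_1+a_1,\dots,\lambda_i+a_i,\lambda_{i+1},\dots,\lambda_n),\qquad 0\leqslant i\leqslant n.
\]
Then there is a $\GL_n$--equivariant free resolution $S\otimes G_\bullet$ of a module of finite length, whose $i$th differential has entries of degree $a_i$.\qed
\end{theorem}

\begin{sit}
Take $(a_1,a_2,\dots)=(1,d-1,1,d-1,\dots)$. Consecutive parts of each partition then differ by at most $d-1$, so $\dim G_i\leqslant d^{n(n-1)/2}$ by Weyl's formula. Put
\[
U=\bigoplus_{i\text{ odd}}G_i,\qquad W=\bigoplus_{i\text{ even}}G_i.
\]
The differentials give covariant maps $A_0(x):U\to W$ and $B_0(x):W\to U$, of degrees $1$ and $d-1$. They form an exact periodic complex at each $x\neq0$. In particular, $\dim W=\dim U\leqslant n\,d^{n(n-1)/2}$.

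Work first over $\CC$, with Hermitian metrics invariant under the unitary group. The adjoint $B_0(x)^*$ is a homogeneous polynomial of degree $d-1$ in the linear form $\langle-,x\rangle\in V^*$. Its polarization is a linear map
\[
C:(V^*)^{\otimes(d-1)}\longrightarrow\Hom(U,W),
\]
equivariant under the unitary group and hence under $\GL_n$. The pencil
\[
A(\varphi,x)=A_0(x)+C\big(\varphi(x,-,\dots,-)\big)
\]
is therefore covariant, and its value at $(\varepsilon_i^{\otimes d},e_i)$ is $A_0(e_i)+B_0(e_i)^*$.

At this point, $A_0$ maps $(\ker A_0)^\perp$ isomorphically onto $\im A_0$. By exactness, $B_0^*$ vanishes on $(\ker A_0)^\perp$ and maps $\ker A_0$ isomorphically onto $(\im A_0)^\perp$. The sum is thus invertible, and $A$ is nondegenerate.

Finally, $A_0$ and the vector space of equivariant maps $C$ are defined over $\mathbb Q$, and nondegeneracy is an open condition on $C$. Hence $C$ can be chosen over $\mathbb Q$, and part (b) holds over every field of characteristic zero.\qed
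\end{sit}

\end{document}
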